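\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{prob}{Problem}
\newcommand{\qed}{\hspace*{\fill}\rule{7pt}{7pt}\medskip}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\F}{{\cal F}}
\newcommand{\D}{{\cal D}}
\newcommand{\HH}{{\cal H}}
\newcommand{\M}{{\cal M}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\vv}{{\bf v}}

\begin{document}

\title{Vector clique decompositions with an almost linear error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\vv$ assign a weight to each graph on $k$ vertices. Let $\nu_\vv(n)$ be the largest average weight that can be guaranteed when an arbitrary $n$-vertex graph is decomposed into induced $k$-vertex subgraphs, and let $\nu^*_\vv(n)$ be its fractional relaxation. Yuster proved that the two sequences have the same limit $\nu_\vv$. We prove that
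$$
\nu^*_\vv(n)=\nu_\vv-O(1/n)\qquad\mbox{and}\qquad \nu_\vv(n)\ge\nu_\vv-e^{O(\sqrt{\log n})}/n\;.
$$
For every $k$, the first estimate is best possible and the exponent $-1+o(1)$ in the second is best possible. Both estimates also hold for tournaments and edge colorings.

The second estimate follows from a rounding theorem for arbitrary weights on $k$-sets, in which the error cannot be reduced to $O(1/n)$. As an application, every red-blue coloring of $K_n$ has $n^2/12-n^{1+o(1)}$ edge-disjoint monochromatic triangles.
\end{abstract}

\section{Introduction}

Fix $k\ge3$ and write $\kappa=\binom k2$. A {\em packing} of a set is a family of $k$-subsets, called blocks, that covers each pair at most once. It is a {\em $k$-decomposition} if it covers every pair. Wilson \cite{W} proved that for large $n$, an $n$-set is $k$-decomposable exactly when $k-1$ divides $n-1$ and $\kappa$ divides $\binom n2$. If the set carries a graph, then the blocks come in various isomorphism types, and one may look for a decomposition that favors some of them. Yuster \cite{Y} studied this question in the following form.

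For a function $g$ on the $k$-subsets of a set $S$, let $g[I]=\sum_{K\supseteq I}g(K)$. We call $g\ge0$ a {\em fractional decomposition} if $g[e]=1$ for every pair $e$. Given weights $w$ on the $k$-sets, the {\em value} of $g$ is $\kappa\,(w\cdot g)/\binom{|S|}2$, where $w\cdot g=\sum_Kw(K)g(K)$. Thus the value of a $k$-decomposition is the average weight of its blocks. Let $\nu_w(S)$ and $\nu_w^*(S)$ be the largest values of a $k$-decomposition and of a fractional decomposition, respectively.

Let $\F$ be the set of all graphs on $k$ vertices, or of all tournaments on $k$ vertices, or of all edge colorings of $K_k$ from a finite set of colors, up to isomorphism. Let $\vv\in{\mathbb R}^\F$. A graph (tournament, coloring) $G$ on $n$ vertices defines the weights $w(K)=\vv_{G[K]}$, and we denote the two optima by $\nu_\vv(G)$ and $\nu^*_\vv(G)$. Their minima over all such $G$ are $\nu_\vv(n)\le\nu^*_\vv(n)$, the former being defined for $k$-decomposable $n$. Averaging over vertex-deleted subgraphs shows that $\nu^*_\vv(n)$ is non-decreasing, so it has a limit $\nu^*_\vv$.

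The main theorem of \cite{Y} states that $\nu_\vv(n)=\nu^*_\vv-o(1)$, so that $\nu_\vv=\lim\nu_\vv(n)$ equals $\nu^*_\vv$. Its proof relies on the regularity lemma, through the results of Haxell and R\"odl \cite{HR} and of \cite{Y1}, and gives no rate of convergence. We are not aware of any later general estimate. Our main result determines the correct exponent. Let $\|\vv\|$ be the difference between the largest and smallest coordinates of $\vv$.

\begin{theorem}\label{t:main}
For every $k\ge3$ there is a constant $C$ such that the following hold.
\begin{enumerate}
\item For each of the above families $\F$, all $\vv\in{\mathbb R}^\F$ and all $n\ge k$,
$$\nu^*_\vv-\|\vv\|\frac{3k^4}{n}\le\nu^*_\vv(n)\le\nu^*_\vv\;.$$
\item If, in addition, $n$ is $k$-decomposable, then
$$\nu^*_\vv-\|\vv\|\frac{e^{C\sqrt{\log n}}}{n}\le\nu_\vv(n)\le\nu^*_\vv\;.$$
\item There is a vector $\vv$, indexed by the $k$-vertex graphs, with $\|\vv\|\le1$ and $\nu^*_\vv(n)\le\nu^*_\vv-\frac3{4n}$ for all $n\ge k$.
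\end{enumerate}
\end{theorem}

In terms of blocks, the second part replaces an error of $o(n^2)$ by $n^{1+o(1)}$, and the third part shows that a linear error can occur. The first part shows that $\nu_\vv$ can be computed to any given precision by solving finitely many linear programs. Yuster also gives a polynomial time algorithm attaining his bound; we prove existence only.

No estimate of this strength holds for the gap $\nu^*_\vv(G)-\nu_\vv(G)$ of an individual graph. A standard variant of the Ruzsa--Szemer\'edi construction \cite{RS} gives a graph of maximum degree $o(n)$ consisting of $n^{2-o(1)}$ edge-disjoint copies of $K_4$, with no other triangles. Each copy holds one block that is a triangle, but a fractional weight of two, so the gap can be $n^{-o(1)}$. We therefore use the fractional optima of subsets of all sizes at once. This works for arbitrary weights.

\begin{theorem}\label{t:round}
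For every $k\ge3$ there is a constant $C$ such that the following holds. Let $\Omega$ be a $k$-decomposable set of size $N\ge k$, let $w:\binom\Omega k\to[0,1]$, let $\nu\in[0,1]$ and let $\tau\ge1$. Suppose that for every $k\le m\le N$, the average of $\nu^*_w(S)$ over the $m$-subsets $S$ of $\Omega$ is at least $\nu-\tau/m$. Then
$$\nu_w(\Omega)\ge\nu-\tau\,\frac{e^{C\sqrt{\log N}}}{N}\;.$$
\end{theorem}

The factor $e^{C\sqrt{\log N}}$ in Theorem \ref{t:round} cannot be replaced by $o(\log N)$; see Proposition \ref{p:log}. We do not know whether it can be replaced by a constant in Theorem \ref{t:main}.

The R\"odl nibble alone does not give such an error. Even for triples with no weights it leaves about $n^{3/2}$ pairs uncovered; see Gould and Kelly \cite{GK} for the limits of the method. Absorbing such a leftover with arbitrary blocks is too expensive for us. Instead, we first perturb a good fractional decomposition so that it contains a hierarchy of blocks that passes pairs to successively sparser graphs. The hierarchy is in the spirit of iterative absorption, as in Barber, K\"uhn, Lo and Osthus \cite{BKLO}. We then round the fractional solution, sending every rounding error down the hierarchy. Random errors would overwhelm its sparse levels, so we make them cancel by Banaszczyk's vector balancing theorem \cite{B}. Only $n^{1+o(1)}$ pairs are left to be covered by arbitrary blocks.

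Following \cite{Y}, call a family $\F^*$ of $k$-vertex graphs {\em essentially avoidable} if $\nu_\vv=1$ for the vector that is $0$ on $\F^*$ and $1$ elsewhere. It is shown there that $\{C_5\}$ is such a family, as is $\{F\}$ for almost every graph $F$. Also, Gruslys and Letzter \cite{GL} proved the conjecture of Erd\H{o}s that every red-blue coloring of $K_n$ has $n^2/12-o(n^2)$ edge-disjoint monochromatic triangles. We sharpen both results.

\begin{theorem}\label{t:app}
$ $
\begin{enumerate}
\item If $\F^*$ is essentially avoidable, then every $k$-decomposable $n$-vertex graph has a $k$-decomposition in which at most $ne^{O(\sqrt{\log n})}$ blocks induce members of $\F^*$.
\item Every red-blue coloring of $K_n$ has $n^2/12-ne^{O(\sqrt{\log n})}$ edge-disjoint monochromatic triangles.
\end{enumerate}
\end{theorem}

Theorems \ref{t:main} and \ref{t:round} are proved in Section 2, and Theorem \ref{t:app} in Section 3. Section 4 discusses the remaining subpolynomial factor.

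\section{Integer and fractional decompositions}

\subsection{The fractional error}

We deduce Theorem \ref{t:main} from Theorem \ref{t:round}. After an affine change we may assume that $\vv\in[0,1]^\F$ and prove the bounds with $1$ in place of $\|\vv\|$. The second part is then immediate from the first part and Theorem \ref{t:round}. For the first part we use a blow-up, as Keevash and Sudakov \cite{KS} did for triangle packings. The extra point here is that the dual variables are not bounded a priori.

\begin{lemma}\label{l:frac}
If $\vv\in[0,1]^\F$ and $m\ge k$, then $\nu^*_\vv(m)\ge\nu^*_\vv-3k^4/m$.
\end{lemma}
\Proof
By duality, $\nu^*_\vv(G)$ is the least mean $\bar y$ of a real function $y$ on pairs whose mean on each $k$-set $K$ is at least $\vv_{G[K]}$. Take a counterexample $G$ with $m$ smallest, and an optimal $y$. Then $0\le\bar y<\nu^*_\vv-3k^4/m$, so $m>3k^4$ and $\bar y\le1$.

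By minimality, the mean of $y$ on the pairs avoiding a vertex $u$ is at least $\nu^*_\vv-3k^4/(m-1)>\bar y-1/(m-1)$. Hence the sum $s_u$ of $y$ on the pairs containing $u$ satisfies
$$s_u\le(m-1)\bar y+(m-2)/2\le2(m-2)\;.$$
Suppose $y(uu')=-t<0$. Put $\rho=\frac{k-2}{m-2}$ and $\rho'=\binom{k-2}2/\binom{m-2}2\le\rho$. Averaging the constraints of the $k$-sets containing $uu'$ gives
$$0\le-t+\rho(s_u+s_{u'}+2t)+\rho'\Big(\binom m2\bar y-s_u-s_{u'}-t\Big)\le-\frac t2+4k+k^2\;.$$
Thus $y\ge-5k^2$ everywhere.

Now blow up each vertex into a large class, all of the same size. Pairs between classes inherit their structure and their value of $y$. Pairs inside classes get an arbitrary structure and the value $6k^2\kappa$. The new function is dual feasible, since its mean on a $k$-set with two vertices in one class is at least $k^2$. Letting the class size tend to infinity gives $\nu^*_\vv\le\bar y+3k^4/m$, a contradiction.
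\qed

For the third part, let $\vv_F$ be the fraction of triples of $F$ that span a triangle or an independent set. Goodman's theorem \cite{Go} says that this fraction is at least $1/4-o(1)$ in every large graph. The uniform fractional decomposition therefore shows that $\nu^*_\vv\ge1/4$. If $G$ is a balanced complete bipartite graph, then each induced $k$-vertex subgraph $F$ has $\vv_F=1-\frac32e(F)/\kappa$. So every fractional decomposition of $G$ has value $1-\frac32\lfloor n^2/4\rfloor/\binom n2\le\frac14-\frac3{4n}$.

\subsection{Three lemmas that imply Theorem \ref{t:round}}

By increasing $C$ we may assume that $N$ is large. Let $c$ be a large even constant depending on $k$. Let $q=\lceil e^{\sqrt{\log N}}\rceil$ and let $d$ be the largest integer with $q^{d+c}\le N$. We set aside a set $H$ of $q^{c/2}$ vertices, called {\em hubs}, and put
$$V=\Omega\setminus H\;,\qquad n=|V|\;,\qquad b=n/q^d\;.$$
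Then $d\le\log q$ and $q^c/2\le b\le q^{c+1}$.

We write $X\lesssim Y$ for $X\le q^{O(1)}Y$, where {\em the exponent depends on $k$ but not on $c$}. For example, $O(1)^d\lesssim1$ and $(\log n)^{O(1)}\lesssim1$. We choose $c$ last, so that errors which are $\lesssim b^{-1/2}$ are negligible against quantities which are $\gtrsim1$. An event holds {\em whp} if it fails with probability $n^{-\omega(1)}$. Until Subsection \ref{ss:complete}, all pairs and $k$-sets lie in $V$.

Let $m_j=q^{d-j}$ for $0\le j<d$ and let $m_d=k$. Take an optimal fractional decomposition of each $m_j$-subset of $V$, and let $f_j$ be their sum divided by $\binom{n-2}{m_j-2}$. Then $f_j$ is a fractional decomposition of $V$, its value is the average optimum of the $m_j$-subsets, and $f_d$ is uniform. Counting the $m_j$-sets that contain $I$ gives
\begin{equation}\label{e:spread}
f_j[I]\le(m_j/n)^{|I|-2}\le(kq^{-j}/b)^{|I|-2}\qquad(2\le|I|\le k)\;.
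\end{equation}
Let $\lambda_j=q^{-j}+b^2/n$ for $1\le j\le d$, let $\lambda_0=1-\sum_{j\ge1}\lambda_j\ge1/2$, and let
$$f=\sum_{j=0}^d\lambda_jf_j\;.$$
Note that $\lambda_j/m_j\le2b^2/n$ for all $j$. Averaging over the choice of $H$, we can fix $H$ so that
\begin{equation}\label{e:value}
f\mbox{ has value at least }\nu-2(d+1)\tau b^2/n\;.
\end{equation}

We will give each vertex of $V$ a {\em label} in $[q]^d$. A {\em cell} is the set of vertices with a given label. A set of vertices {\em agrees on} $D\subseteq[d]$ if its labels coincide in each coordinate of $D$. Let $W$ be the graph of pairs whose labels differ in at most one coordinate.

For each $D$ with $|D|\le d-2$, fix distinct sets $D',D''\supset D$ of size $|D|+1$. A {\em flag} is a triple $(D,e,K)$ with $|D|\le d-2$ and $e=uv\subset K$, where $u<v$ in a fixed order of $V$. It is {\em realized} if $K-v$ agrees on $D'$ and $K-u$ agrees on $D''$. In this case $e$ agrees on $D$ and every other pair of $K$ agrees on a larger set. Realized flags are the blocks that pass pairs down the hierarchy. For a function $h$ on flags, let $\bar h(K)=\sum_{D,e}h(D,e,K)$.

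\begin{lemma}\label{l:A}
There are a labeling, a function $f^*\ge0$ on $k$-sets, and a function $h\ge0$ supported on the realized flags, such that:\\
(a) Every cell has $(1+o(1))b$ vertices.\\
(b) $f^*[e]=1-n^{-3}$ for $e\notin W$, $f^*[e]\le2q^{-3}$ for $e\in W$, and $f^*[I]\lesssim1/b$ for $|I|=3$.\\
(c) $w\cdot f^*\ge w\cdot f-q^{O(1)}nb$.\\
(d) $\bar h\le f^*$, and $\sum_Kh(D,e,K)\gtrsim1$ whenever $|D|\le d-2$ and $e$ agrees on $D$.
\end{lemma}

\begin{lemma}\label{l:B}
For such a labeling and such $f^*$, there is a packing of $V$ of total weight at least $w\cdot f^*-q^{O(1)}$ that covers all but $q^{O(1)}$ pairs outside $W$, and covers at most $b/q$ pairs of $W$ at each vertex.
\end{lemma}

\begin{lemma}\label{l:C}
Every packing as in Lemma \ref{l:B} extends to a $k$-decomposition of $\Omega$.
\end{lemma}

Since $w\ge0$ and $\binom n2\ge\binom N2-|H|N$, these lemmas and (\ref{e:value}) give a $k$-decomposition of value at least $\nu-\tau q^{O(1)}b^2/N$. As $b\le q^{c+1}$, Theorem \ref{t:round} follows.

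\subsection{Proof of Lemma \ref{l:A}}

We need a concentration inequality of the type proved by Kim and Vu \cite{KV}.

\begin{lemma}\label{l:conc}
Let $Y=\sum_tY_t$ be a finite sum, where $Y_t\ge0$ is a function of a set $S_t$ of at most $\kappa$ members of a family of independent random variables. Suppose that $\E Y\le E$, that $E'\le E$, and that $\sum_{t:S_t\supseteq I}\E[Y_t\mid I]\le E'$ always holds for every nonempty set $I$ of variables. Then whp $|Y-\E Y|\lesssim\sqrt{EE'}$.
\end{lemma}
\Proof
Let $p=\lceil\log^2n\rceil$ and expand $\E(Y-\E Y)^{2p}$. A term vanishes if one of its $2p$ sets $S_t$ is disjoint from all the others. Bound each remaining term by $\E\prod(Y_t+\E Y_t)$, and order its sets so that all but at most $p$ of them meet the union of their predecessors. There are $p^{O(p)}$ choices for the order and the exceptional positions.

Sum over the indices from last to first, conditioning each time on the variables in the preceding sets. An exceptional position contributes a factor of at most $2E$. Any other position contributes at most $(2p\kappa)^\kappa\cdot2E'$, by specifying its intersection $I$ with the preceding sets. So the moment is at most $p^{O(p)}(EE')^p$, and Markov's inequality applies.
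\qed

Let $A$ be the inclusion matrix of pairs against $k$-sets, so $(Ag)(e)=g[e]$. Let $F_j$ and $F$ be the diagonal matrices with entries $f_j$ and $f$. Write $AF_jA^T=\Id+R_j$. The matrix $R_j$ is symmetric and nonnegative, with row sums $\kappa-1$. By (\ref{e:spread}), its entries are at most $kq^{-j}/b$. Let $T_0=\Id$ and $T_j=R_{j-1}\cdots R_0$. The row and column sums of $T_j$ are $\lesssim1$, and for $j\ge1$ its entries are $\lesssim\lambda_j/b$.

The next lemma corrects an error on the pairs by passing it through $f_0,f_1,\ldots,f_d$ in turn. Its last step is the usual local decoder of design theory; see \cite{BKLMO,K}.

\begin{lemma}\label{l:decode}
There is a linear map $\Psi$ with $A\Psi=\Id$ such that, for all $r$ and $K$,
$$\|\Psi r\|_1\lesssim\|r\|_1\qquad\mbox{and}\qquad|(\Psi r)(K)|\lesssim f(K)\max_{0\le j\le d}\|T_jr\|_\infty/\lambda_j\;.$$
\end{lemma}
\Proof
The inclusion matrix of pairs against $k$-subsets of a $(k+2)$-set is invertible \cite{Got}. So for each $(k+2)$-set containing $e$, the equation $Ag=1_e$ has a solution supported on its subsets, with entries $O(1)$. Let $\Psi_01_e$ be the average of these solutions, and extend linearly. Then $A\Psi_0=\Id$, $\|\Psi_0r\|_1=O(\|r\|_1)$, and $|\Psi_0r|=O(n^{2-k}\|r\|_\infty)=O(f_d\|r\|_\infty)$ pointwise. Put
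$$\Psi=\sum_{j<d}(-1)^jF_jA^TT_j+(-1)^d\Psi_0T_d\;.$$
Since $AF_jA^TT_j=T_j+T_{j+1}$, the sum $A\Psi$ telescopes to $\Id$. The bounds follow from $\|F_jA^Tr\|_1\le\|r\|_1$ and $f_j\le f/\lambda_j$.
\qed

As $f>0$ and $A$ has full row rank, $AFA^T$ is positive definite. By Cauchy--Schwarz, the diagonal entry of its inverse at $e$ is at most $\sum_K\psi(K)^2/f(K)$ for any $\psi$ with $A\psi=1_e$. For $\psi=\Psi1_e$ we have $|\psi|\lesssim f$ and $\|\psi\|_1\lesssim1$, so this entry is $\lesssim1$. (It plays the role of an effective resistance, as in \cite{SS}.) Hence all entries of the inverse are $\lesssim1$. The matrix $\Gamma=A^T(AFA^T)^{-1}A$ satisfies $\Gamma F\Gamma=\Gamma$, so each row $g$ of $\Gamma$ has
\begin{equation}\label{e:row}
\|g\|_\infty\lesssim1\qquad\mbox{and}\qquad\sum_Kf(K)g(K)^2\lesssim1\;.
\end{equation}

Choose the labels independently and uniformly. Property (a) holds whp by Chernoff's bound.

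\step{Weights on the flags.}
Fix a flag $(D,e,K)$. Being realized imposes one condition in each coordinate $i\in D'\cup D''$: one of the sets $K$, $K-v$, $K-u$ must agree in that coordinate. Let $\phi_i$ be the indicator of this condition divided by its probability, and let $\phi_i=1$ for the other coordinates. For $0\le i\le d$ put
$$h_i(D,e,K)=q^{-|D|}f_{|D|}(K)\,\phi_1\cdots\phi_i\;.$$
Then $h_d$ is supported on the realized flags, $\E h_i=h_0$, and $\bar h_0\lesssim f$.

Given the labels of a nonempty set $I\subseteq K$, the mean of $\phi_i$ is at most $q^{|I|-1}$, and it is exactly $1$ if $|I|=1$. At most $|D|+2$ factors are nontrivial. So by (\ref{e:spread}), for $2\le|I|\le k$,
\begin{equation}\label{e:cond}
\E\big[\,\bar h_i[I]\mid\mbox{labels of }I\,\big]\le\kappa\sum_Dq^{-|D|}\big(kq^{-|D|}/b\big)^{|I|-2}q^{(|D|+2)(|I|-1)}\lesssim b^{2-|I|}\;.
\end{equation}
Condition on the labels of a pair or a triple and apply Lemma \ref{l:conc} to the other labels. We find that whp, for all $i$, all pairs $e$ and all triples $I$,
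\begin{equation}\label{e:hload}
\bar h_i[e]\lesssim1\qquad\mbox{and}\qquad\bar h_i[I]\lesssim1/b\;.
\end{equation}
If we condition on labels of $e$ that agree on $D$, then $\sum_Kh_d(D,e,K)$ has mean $f_{|D|}[e]=1$. Lemma \ref{l:conc} applies with $E=1$ and $E'\lesssim1/b$, so whp all these sums are at least $1/2$.

\step{Inserting the flags.}
We claim that whp $\|\Gamma(\bar h_d-\bar h_0)\|_\infty\lesssim1$. Fix a row $g$ of $\Gamma$ and an index $i\ge1$, and consider $Y=\sum_K\bar h_{i-1}(K)g(K)^2$. By (\ref{e:row}), $\E Y\lesssim1$. Conditioning on one label does not change the mean of any term, and larger sets of labels are handled by (\ref{e:row}) and (\ref{e:cond}). So whp $Y\lesssim1$, by Lemma \ref{l:conc}.

Now condition on the first $i-1$ coordinates of all labels. The variable $X_i=g\cdot(\bar h_i-\bar h_{i-1})$ has mean zero. The factors $\phi_i$ of two flags are bounded by $q^k$, and they are uncorrelated if the two $k$-sets share at most one vertex. Using $2|g(K)g(K')|\le g(K)^2+g(K')^2$, we see that the conditional variance of $X_i$ is at most
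$$q^{2k}\kappa\,Y\max_e\bar h_{i-1}[e]\;,$$
which is $\lesssim1$ whp. The hypercontractive inequality \cite[Theorem 10.21]{O} gives $\|X\|_p\le(pq)^{k/2}\|X\|_2$ for $p\ge2$, whenever $X$ is a sum of functions each depending on at most $k$ members of a family of independent uniform elements of $[q]$. Taking $p=\log^2n$ shows that whp $|X_i|\lesssim1$. Summing over $i$ proves the claim.

Consequently, for a suitable fixed $\varepsilon=q^{-O(1)}$, the function
$$f'=f+\varepsilon(\Id-F\Gamma)(\bar h_d-\bar h_0)$$
satisfies whp $\varepsilon\bar h_d\le f'\le2f+\varepsilon\bar h_d$. Since $AF\Gamma=A$, it is a fractional decomposition. The variable $w\cdot(f'-f)$ has mean zero and is always bounded by $n^{O(1)}$ in absolute value. It is therefore at least $-1$ with probability at least $n^{-O(1)}$.

\step{Freeing the pairs of $W$.}
Obtain $f^\circ$ from $f$ by multiplying by $q^{-3}$ the weight of each $k$-set that contains a pair of $W$. Let $r(e)=1-f^\circ[e]$ for $e\notin W$ and $r(e)=0$ for $e\in W$. Then $0\le r\le R1_W$, where $R=\sum_j\lambda_jR_j$.

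For each $j\ge0$, the matrix $T_jR$ has row sums $\lesssim1$ and entries $\lesssim\lambda_j/b$. A pair lies in $W$ with probability at most $dqb/n\lesssim\lambda_j/b$, even given the label of one endpoint. Lemma \ref{l:conc} shows that whp $\|T_jR1_W\|_\infty\lesssim\lambda_j/b$ for all $j$. By Lemma \ref{l:decode}, $|\Psi r|\lesssim f/b$.

Thus $f''=f^\circ+\Psi r$ satisfies $0\le f''\le2f$. Also, $f''[e]=1$ for $e\notin W$, $f''[e]=q^{-3}$ for $e\in W$, and $\|f''-f\|_1\lesssim|W|\lesssim nb$.

Fix a labeling for which all the above whp events hold and $w\cdot f'\ge w\cdot f-1$. The functions
$$f^*=(1-n^{-3})\big(q^{-3}f'+(1-q^{-3})f''\big)\;,\qquad h=\tfrac12q^{-3}\varepsilon h_d$$
satisfy (b)--(d), where the bound for triples comes from (\ref{e:spread}) and (\ref{e:hload}).
\qed

\subsection{A nibble with small discrepancy}

Banaszczyk's theorem \cite{B} states that vectors $a_1,\ldots,a_s\in{\mathbb R}^m$ of Euclidean norm at most $1$ have a signed sum of $\ell_\infty$ norm $O(\sqrt{\log2m})$. We use it through the digit-by-digit rounding of \cite{LSV}.

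\begin{lemma}\label{l:ban}
For such vectors and any $p\in[0,1]^s$, there is a random $X\in\{0,1\}^s$ with $\E X=p$ that always satisfies $\|\sum_i(X_i-p_i)a_i\|_\infty=O(\sqrt{\log2m})$.
\end{lemma}
\Proof
By compactness we may assume that all $p_i$ are multiples of $2^{-t}$. Take Banaszczyk's signs for the indices at which $2^tp_i$ is odd, and reverse all of them with probability $1/2$. Move these $p_i$ by $\pm2^{-t}$ accordingly, and repeat with $t-1$. The means are preserved and the errors form a geometric series.
\qed

The next lemma rounds part of a fractional matching while nearly preserving many linear functions. Its accept-or-rescale martingale is of the kind used for online edge coloring by Blikstad, Svensson, Vintan and Wajc \cite{BSVW}. Below, $g[x]$ is the total weight of the members containing $x$, and $g[x,x']$ is that of the members containing both $x$ and $x'$.

\begin{lemma}\label{l:nibble}
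There is $C_0=C_0(k)$ such that the following holds for large $n$, $0<\beta\le1/\log n$ and $0<\theta\le\beta^{C_0}$. Let $\HH$ be a finite family, with repetitions allowed, of nonempty subsets of size at most $\kappa$ of a set of at most $n^2$ elements. Let $g\ge0$ be weights on $\HH$ with $g[x]\le1-\beta$ and $g[x,x']\le\theta$ for all $x\ne x'$. For $K\in\HH$ let $a_K$ be a vector of dimension at most $n^3$ with $\|a_K\|_2\le1$. Then for every $\HH_0\subseteq\HH$ there are a matching $\M\subseteq\HH_0$ and weights $g'\ge0$, vanishing wherever $g$ does, such that:\\
(i) $g'=1_\M$ on $\HH_0$, and $g'=0$ on all other members that meet a member of $\M$.\\
(ii) $g'[x]\le g[x]+\beta/2$ for each $x$ not covered by $\M$.\\
(iii) The members outside $\HH_0$ that contain two given elements have $g'$-weight at most $\theta\beta^{-C_0}$.\\
(iv) $\|\sum_K(g'(K)-g(K))a_K\|_\infty\le\theta^{-C_0}$.
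\end{lemma}
\Proof
First round $g$ to a function $g_0$ whose values are multiples of $\theta^2$. To do so, apply Lemma \ref{l:ban} to the vectors $a_K$ extended by the indicators of the elements and pairs of elements in $K$. This changes each $g[x]$, each $g[x,x']$ and each coordinate of $\sum g(K)a_K$ by $O(\theta^2\sqrt{\log n})\le\theta$. Discard the members of weight zero. Each element now lies in at most $\theta^{-2}$ members. So we can split $\HH_0$ into at most $\theta^{-7}$ {\em rounds}, such that members of one round are at distance at least $4$ in the intersection graph of $\HH$.

Process the rounds in order, starting from $g_0$. A member $K^*$ of the current round, of current weight $p$, gets a new weight $X\in\{0,1\}$ with mean $p$. Every other unprocessed member meeting $K^*$ has its weight multiplied by $(1-X)/(1-p)$. This keeps the weight at each element at most $1$. It changes the weighted sum of the vectors by $X-p$ times a vector of norm at most $\kappa+1$. The changes made in one round involve disjoint sets of members. We choose the variables $X$ of the round jointly by Lemma \ref{l:ban}, so each round contributes $O(\sqrt{\log n})$ to the norm in (iv). Thus (i) and (iv) hold if the process is completed.

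For an uncovered element $x$, let $\pi_x$ be the product of the numbers $1-p$ over the processed members containing $x$. Let $\sigma_x$ be $\pi_x$ times one minus the current weight at $x$, and freeze $\sigma_x$ when $x$ is covered. Processing a member that contains $x$ does not change $\sigma_x$. Processing a member $K^*\not\ni x$ adds $\pi_xu(X-p)/(1-p)$ to it, where $u$ is the current weight of the members that contain $x$ and meet $K^*$. At most one member in each round affects $\sigma_x$. Hence $\sigma_x$ is a martingale, whatever the joint distribution within a round.

Stop if some $\sigma_x$ falls more than $\beta/4$ below its initial value $1-g_0[x]$. Until then $\sigma_x\ge\beta/2$, so $\pi_x\ge\beta/2$ and $1-p\ge\beta/2$. Each unprocessed member $K$ has weight at most $\Lambda g_0(K)$, where $\Lambda=(2/\beta)^\kappa$. Therefore $u\le2\kappa\Lambda\theta$, and over the whole process
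$$\sum_{K^*}pu\le\Lambda^2\sum_{K\ni x}g_0(K)\sum_{K^*\cap K\ne\emptyset}g_0(K^*)\le\kappa\Lambda^2\;.$$
So both the increments of $\sigma_x$ and the sum of its conditional variances, which is at most $\sum pu^2/(1-p)$, are bounded by $\Delta=\beta^{-O(1)}\theta$. Freedman's inequality \cite{F} bounds the probability of a fall by $\beta/4$ by $\exp(-\beta^2/(64\Delta))$. For large $C_0$ this is at most $\exp(-\log^2n)$, so whp the process never stops. In that case each uncovered $x$ has $1-g'[x]\ge\sigma_x\ge1-g[x]-\theta-\beta/4$, which is (ii). Finally, (iii) follows from $g'\le\Lambda g_0$ outside $\HH_0$.
\qed

\subsection{Proof of Lemma \ref{l:B}}

We first assign each pair to one level of the hierarchy, and then round the levels in order. Since Lemma \ref{l:nibble} needs some slack, each pair will have many successive chances of being covered, with geometrically decreasing weights.

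\step{Slots and items.}
Let $J=3(d+c+1)$, so that $q^{-J}\le n^{-3}$ and $J\lesssim1$. Independently and uniformly, give each pair $e$ a set $D_e\subset[d]$ with $1\le|D_e|\le d-1$, an index $i_e\in[J]$ and a color in $[\kappa+1]$. Each pair has a {\em plain slot}, of type $\emptyset$ and rank $0$. If $e$ agrees on $D_e$, it also has a {\em marked slot}, of type $D_e$ and rank $(|D_e|-1)J+i_e$. Slots have the color of their pair. A slot is {\em terminal} if its type has size $d-1$; its pair then lies in $W$. There are three kinds of {\em items} that occupy slots.
\begin{itemize}
\item Each $k$-set is a {\em plain block}. It has rank $0$ and occupies the plain slots of its pairs.
\item Each slot is occupied by its own {\em blank}, which occupies nothing else.
\item Let $x$ be a nonterminal slot of $e=uv$, of type $D$. A {\em cover of $x$ of index $i$} is a realized flag $(D,e,K)$ such that the pairs of $K$ have distinct colors, and each pair $e'\ne e$ of $K$ has $i_{e'}=i$, with $D_{e'}=D''$ if $v\in e'$ and $D_{e'}=D'$ otherwise. The cover occupies $x$ and the marked slots of these pairs $e'$, which are its {\em lower slots}. Its rank is their common rank $|D|J+i$, which exceeds the rank of $x$.
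\end{itemize}
Given weights on the items, the {\em load} of a slot is the total weight occupying it, and the slot is {\em live} if its load is positive. A {\em state} is a nonnegative weighting in which the loads of the slots of each pair add up to $1$. It is {\em $\beta$-good} if:

\smallskip\noindent
(G1) For each live nonterminal slot $x$, index $i$ and color $\gamma$, the covers of $x$ of index $i$ with no lower slot of color $\gamma$ have total weight at least $\beta q^{-i}$.\\
(G2) The blank of a live slot has weight at least $\beta q^{-J}$, and at least $\beta$ if the slot is terminal.\\
(G3) A cover $(D,e,K)$ of index $i$ has weight at most $q^{-i}h(D,e,K)/\beta$.
\smallskip

We will often use that, by Lemma \ref{l:A}, the flags containing one given pair have total $h$-weight at most $1$, and those containing two given pairs have total $h$-weight $\lesssim1/b$.

Initially, give a cover of index $i$ the weight $q^{-i}h(D,e,K)$. A flag is a cover of at most one slot, so we can give the rest of $f^*(K)$ to the plain block $K$. Divide $1-f^*[e]$ equally among the blanks of $e$. All slots are then live. Condition on the choices made for the pair of a nonterminal slot $x$. Each realized flag of this pair and type belongs to a given family in (G1) with probability $\gtrsim1$. By Lemma \ref{l:A}(d) and Lemma \ref{l:conc}, with $E=1$ and $E'\lesssim1/b$, we can fix the choices so that the state is $\beta_0$-good for some $\beta_0=q^{-O(1)}\le1$.

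We keep track of the following linear functions of the state, called {\em monitors}:
\begin{itemize}
\item the sum over plain blocks and covers of their weight times $w(K)$;
\item the weight of the blanks of pairs outside $W$;
\item for each vertex, the weight of the blanks of the pairs of $W$ that contain it.
\end{itemize}
The coefficients of one item in all the monitors add up to at most $2$.

\step{Restoring the loads.}
Suppose that for each slot $x$ under consideration we have a family $\D_x$, consisting of its blank and some of its covers, of total weight $z(x)>0$. Let $P(y,x)$ be the fraction of this weight carried by covers with lower slot $y$. Rescaling each $\D_x$ to total weight $z'(x)$ changes the vector of loads by $(\Id+P)(z'-z)$. Types grow by one element on passing to lower slots, so $P^d=0$. A prescribed change $r$ is therefore achieved by
\begin{equation}\label{e:push}
z'-z=r-Qr\;,\qquad Q=P-P^2+P^3-\cdots\;.
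\end{equation}
The column sums of $P$ are at most $\kappa$. If its entries are $\lesssim1/b$, then the columns of $Q$ have $\ell_1$ norm $\lesssim1$ and entries $\lesssim1/b$. Hence
\begin{equation}\label{e:Q}
\|Qr\|_1\lesssim\|r\|_1\qquad\mbox{and}\qquad\|Qr\|_2\lesssim b^{-1/2}\|r\|_1\;.
\end{equation}
The second bound is what allows us to balance $Qr$.

Define $\beta_{j+1}=\beta_j^2/(4q)$, $\beta_*=\beta_{\kappa+2}$ and $\theta_j=\beta_*^{C_0(\kappa+2-j)}$ for $0\le j\le\kappa+1$. All these numbers are $\gtrsim1$. We always apply Lemma \ref{l:nibble} with $\beta_*$ and some $\theta_j$, with pairs as the elements. After scaling, it then says that any linear image of $g'-g$ of dimension at most $n^3$, whose columns have Euclidean norm $\lesssim1$, can be made $\lesssim1$ in every coordinate.

\step{Choosing one slot for each pair.}
We perform phases $j=0,\ldots,\kappa$, one for each color. Before phase $j$ the state is $\beta_j$-good, and the plain blocks containing two given pairs have weight at most $\theta_j$. This holds for $j=0$ by Lemma \ref{l:A}(b).

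Let $\gamma$ be the color of the phase and let $\zeta=\beta_j/q$. For each live slot $x$, let $\D_x$ consist of its blank and its covers with no lower slot of color $\gamma$. Then $z(x)\ge\zeta$, and by (G3) the entries of $P$ are $\lesssim1/b$. Let $Y$ be the set of pairs $y$ of color $\gamma$ that have both a plain slot $y^0$ and a marked slot $y^1$. Both are live, as earlier phases do not change their loads. A cover of positive weight outside the families $\D_x$ has exactly one lower slot $y^1$ with $y\in Y$. We call it {\em attached} to $y$. It occupies no other slot of color $\gamma$.

Let $\HH$ consist of the plain blocks, viewed as sets of pairs and with their current weights, and the singletons $\{y\}$ for $y\in Y$. The weight $g(y)\ge\zeta$ of a singleton is the load of $y^1$. Let $\HH_0$ be the set of singletons. We have $g[e]\le1-\zeta$ for all $e$: either the plain slot of $e$ is live and its family $\D_x$ is not counted in $g$, or $g[e]=0$.

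Given $g'$, define new weights as follows. The plain blocks get the weights $g'$. The covers attached to $y$ are multiplied by $g'(y)/g(y)$. Finally, the families $\D_x$ are rescaled by (\ref{e:push}) so that $y^1$ has load $g'(y)$, $y^0$ has load $1-g'(y)$, and all slots of pairs outside $Y$ have their old loads. The required vector $r$ is linear in $g'-g$, with columns of $\ell_1$ norm $O(1)$.

Choose $g'$ by Lemma \ref{l:nibble} with $\theta=\theta_j$, balancing the following quantities.
\begin{enumerate}
\item The vector $b^{1/2}Qr$.
\item For each slot of a pair outside $Y$, $b^{1/2}$ times the change in its load due to attached covers.
\item For each family in (G1), $b^{1/2}q^i$ times the change in the weight of its attached covers.
\item The changes in the monitors.
\end{enumerate}
All columns have Euclidean norm $\lesssim1$. For 1 and 4 this follows from (\ref{e:Q}). For 2 and 3, before multiplication by $b^{1/2}$, the column of $y$ has $\ell_1$ norm $\lesssim1$ and entries $\lesssim1/b$, by (G3) and $g(y)\ge\zeta$.

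We now check the numbers $z'(x)$. If $x$ is a marked slot of a pair outside $Y$, then $|z'(x)-z(x)|\lesssim b^{-1/2}$ by 1 and 2. If $x$ is a live plain slot of a pair outside $Y$, then Lemma \ref{l:nibble}(ii) and 2 give $z'(x)\ge z(x)-\beta_*/2-q^{O(1)}b^{-1/2}$. For $y\in Y$, the rows of $P$ at $y^0$ and $y^1$ vanish, so
$$z'(y^1)=z(y^1)\,g'(y)/g(y)\qquad\mbox{and}\qquad z'(y^0)=1-g'[y]\;.$$
The last number is $0$ if $g'(y)=1$, and is at least $\zeta/2$ if $g'(y)=0$.

So we have a state, each $y\in Y$ has exactly one live slot, and $\zeta/3\le z'(x)\le1$ for all live slots. Their families $\D_x$ were rescaled by factors between $\zeta/3$ and $1/\zeta$. Attached covers grew by a factor of at most $1/\zeta$, and by 3 their contribution to each family in (G1) changed negligibly. Hence the new state is $\beta_{j+1}$-good, as $\beta_{j+1}=\beta_j\zeta/4$. The bound $\theta_{j+1}$ for plain blocks is Lemma \ref{l:nibble}(iii).

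\step{Rounding the ranks.}
Each pair now has exactly one live slot, which we identify with the pair, and we discard items of weight zero. Call the present weights the {\em base weights}, and put $\beta=\beta_{\kappa+1}$ and $\zeta=\beta/q$. For $t=0,1,\ldots,(d-1)J$ we round the items of rank $t$. Before step $t$ the following will hold.

\smallskip\noindent
(I1) Plain blocks and covers of rank less than $t$ have weight $0$ or $1$. A pair is {\em taken} if it lies in one of weight $1$.\\
(I2) For each pair, its blank and its covers of rank at least $t$ have weights proportional to their base weights.\\
(I3) For a pair of rank at least $t$, these weights add up to at least $\zeta-tq^{O(1)}b^{-1/2}\ge\zeta/2$.
\smallskip

For each pair $x$ that is not taken, let $\D_x$ consist of its blank and its covers of rank greater than $t$. If $i$ is the least index in $\D_x$, then $\D_x$ has base weight at least $\beta q^{-i}$. Its covers with a given lower slot have base weight $\lesssim q^{-i}/b$. So the entries of $P$ are $\lesssim1/b$. The rows of $P$ at pairs of rank at most $t$ vanish.

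Let $\HH=\HH_0$ be the set of items of rank $t$, with their current weights $g$. They involve only pairs $x$ of rank at most $t$ that are not taken, and for these $g[x]=1-z(x)$. If $x$ has rank $t$, then $z(x)\ge\zeta/2\ge\beta_*$ by (I3). Suppose that $x$ has smaller rank and has covers of rank $t$, say of index $i$. Their base weight is at most $q^{-i}/\beta$, while that of $\D_x$ is at least $\beta q^{-i-1}$. By (I2), $z(x)\ge\beta^2/(2q)\ge\beta_*$. Moreover, the factor of proportionality in (I2) is at most $q^i/\beta$ by (G1), so each of these covers has current weight at most $h(D,e,K)/\beta^2$. Thus for $t\ge1$ we have $g[x,x']\lesssim1/b$, and for all $t$ we have $g[x,x']\le\theta_{\kappa+1}$.

Apply Lemma \ref{l:nibble} and restore the loads by (\ref{e:push}), with $r(x)=g[x]-g'[x]$. By (\ref{e:Q}) we can balance $b^{1/2}Qr$ and the changes in the monitors. For a pair of rank at most $t$ that was not taken before, $z'(x)=1-g'[x]\in\{0,1\}$. For a pair of larger rank, $r(x)=0$ and $|z'(x)-z(x)|\lesssim b^{-1/2}$. So we again have a state satisfying (I1)--(I3).

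At the end, the plain blocks and covers of weight $1$ form a packing, and a pair is uncovered exactly when its blank has weight $1$. The number of phases and steps is $\lesssim1$, so each monitor has changed by $q^{O(1)}$ in total. The first monitor started at $w\cdot f^*$, and the second at less than $1$. Since $W$ has maximum degree at most $2dqb$, the others show that at most $4db/q^2+q^{O(1)}\le b/q$ pairs of $W$ are covered at each vertex.
\qed

\subsection{From packing to decomposition}\label{ss:complete}

Call a graph {\em divisible} if its degrees are divisible by $k-1$ and its number of edges is divisible by $\kappa$. We use the following results from \cite{Y2} and \cite[Theorem 1.2]{BKLO}.

\begin{lemma}\label{l:dense}
There is $\alpha=\alpha(k)>0$ such that every sufficiently large graph $G$ with minimum degree at least $(1-\alpha)|V(G)|$ has a fractional $K_k$-decomposition, and has a $K_k$-decomposition if it is divisible. \qed
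\end{lemma}

\begin{lemma}\label{l:root}
Let $G$ have minimum degree $(1-o(1))|V(G)|$. Let $U\subseteq Z\subseteq V(G)$, where $|U|\to\infty$ and $|Z|\le2|U|$. Suppose that each vertex of $Z$ has $(1-o(1))|U|$ neighbors in $U$, and that each vertex outside $Z$ has degree divisible by $k-1$. Then some edge-disjoint copies of $K_k$ cover all edges of $G$ that are not inside $Z$.
\end{lemma}
\Proof
Write $Z=\{x_1,\ldots,x_s\}$. Add parallel copies of $x_1x_2,\ldots,x_{s-1}x_s$ to make the degrees of $x_1,\ldots,x_{s-1}$ divisible by $k-1$. If there are now $t$ edges, then the degree of $x_s$ is $2t$ modulo $k-1$. Add $t$ copies of $x_1x_2$ and $-t$ copies of each of $x_1x_s$ and $x_2x_s$, and reduce all added multiplicities modulo $k(k-1)$. We have made $G$ divisible by adding a multigraph on $Z$ of bounded degree.

Adding an edge $xx'$ has the same effect on divisibility as deleting a copy of $K_k-xx'$. So for each added edge we instead delete such a copy from $G$, with its other $k-2$ vertices in $U$. These $O(|U|)$ copies can be chosen greedily and edge-disjointly, avoiding the vertices of $U$ already used more than a large constant number of times. Each degree drops by $O(1)$, and Lemma \ref{l:dense} decomposes what remains.
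\qed

\noindent{\bf Proof of Lemma \ref{l:C}.}\ \
The graph of uncovered pairs of $\Omega$ stays divisible as we add blocks. First cover each of the $q^{O(1)}$ uncovered pairs of $V$ outside $W$, using $k-2$ new hubs each time. All uncovered pairs now lie in $W$ or meet $H$.

A {\em line} in direction $i$ is the union of $q$ cells whose labels differ only in coordinate $i$. Order the cells as $B_1,\ldots,B_{q^d}$ so that consecutive cells lie in a common line (a Gray code). In each $B_j$ choose disjoint sets $U_{j,0},\ldots,U_{j,d}$ of size $\lceil b/\sqrt q\rceil$. Their union has size $o(b)$, while $b/q=o(|U_{j,i}|)$. {\em Reserve} the pairs between $B_j$ and $U_{j+1,0}$, for all $j<q^d$.

\step{The lines.}
Consider the lines in turn. For a line $S$ in direction $i$, choose a cell $B_j\subset S$ and let $U=U_{j,i}$. Let $G_S$ consist of the uncovered unreserved pairs joining different cells of $S$, and the uncovered pairs inside $U$. Each vertex of $G_S$ has $O(b)=o(|S|)$ non-neighbors. Let $S'=S\setminus(B_j\cup B_{j+1})$, where $B_{q^d+1}=\emptyset$. Each vertex of $S'\cup U$ has $o(|U|)$ non-neighbors in $U$.

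We make the degree in $G_S$ of each $u\in S\setminus U$ divisible by $k-1$, treating the vertices outside $S'$ first. For this we add at most $k-2$ blocks, each consisting of $u$, a hub and $k-2$ {\em helpers}. The helpers are taken from $S'$ if $u\notin S'$, and from $U$ otherwise, and they form a clique with $u$ in $G_S$. Each block lowers the degree of $u$ by $k-2\equiv-1\pmod{k-1}$ and does not affect the vertices treated earlier.

For this line we use each helper at most $q^2$ times and each hub at most $\lceil q^2b/|H|\rceil$ times. There are $O(qb)$ blocks, so these limits exclude only $O(b/q)$ helpers and $O(|H|/q)$ hubs. Each vertex of $V$ loses only $q^{O(1)}$ pairs to such blocks over all lines. Hence the greedy choice is always possible. Now apply Lemma \ref{l:root} with $Z=U$ to the remainder of $G_S$. This covers all its pairs between different cells.

\step{The cells.}
Every uncovered pair now lies in a cell, is reserved, or meets $H$. Each vertex of $V$ has lost $o(b)$ pairs within its cell and $o(b)$ reserved pairs. Each vertex of $U_{j,0}$ has lost at most $b/q$ pairs within $U_{j,0}$. Since a cell lies in $d$ lines, each hub has lost at most $q^{O(1)}b/|H|=o(b/\sqrt q)$ pairs to each cell.

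For $j=1,\ldots,q^d-1$, apply Lemma \ref{l:root} to the uncovered pairs in $B_j\cup U_{j+1,0}\cup H$, with $U=U_{j+1,0}$ and $Z=U\cup H$. By induction this graph contains all uncovered pairs that meet $B_j$, so the degree condition outside $Z$ holds. The step covers all these pairs. It removes only $o(b)$ pairs at each vertex of the next graph, and none meeting $U_{j+2,0}$, so the density conditions persist. In the end the uncovered pairs form a divisible graph on $B_{q^d}\cup H$ with minimum degree $(1-o(1))b$, and Lemma \ref{l:dense} decomposes it.
\qed

This completes the proofs of Theorems \ref{t:round} and \ref{t:main}.

\section{Applications}

The first part of Theorem \ref{t:app} is Theorem \ref{t:main} for the vector that is $0$ on $\F^*$ and $1$ elsewhere. The second part concerns packings, and we reduce it to Theorem \ref{t:round} by adding vertices. We use the theorem of Gruslys and Letzter \cite[Theorem 2.3]{GL} that for $s\ge26$, every red-blue coloring of $K_s$ has a fractional packing of monochromatic triangles of total weight at least $\frac13\lfloor(s-1)^2/4\rfloor$. For all $s$ this gives weight $\frac16\binom s2-O(s)$.

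Let $V_0$ be the vertex set of the colored $K_n$, and let $\alpha=\alpha(3)$. Take a $3$-decomposable set $\Omega\supset V_0$ of size $N=O(n)$ with $n\le\alpha N/3$. Let $w$ be $1$ on the monochromatic triangles of $V_0$ and $0$ elsewhere. For a random $m$-subset $S$ of $\Omega$, put $s=|S\cap V_0|$. By Chebyshev's inequality, $s\le\alpha m/2$ with probability $1-O(1/m)$.

In that case, for large $m$, every fractional packing of $S\cap V_0$ extends to a fractional decomposition of $S$. Indeed, the unused capacities form a convex combination of graphs containing all pairs not inside $V_0$, and Lemma \ref{l:dense} applies to each of them. So the average of $\nu^*_w(S)$ is at least
$$\frac12\,\E\binom s2\Big/\binom m2-O(1/m)=\frac12\binom n2\Big/\binom N2-O(1/m)\;.$$
Theorem \ref{t:round} gives a $3$-decomposition of $\Omega$ with at least $\frac16\binom n2-ne^{O(\sqrt{\log n})}$ blocks of weight $1$.
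\qed

\section{The remaining factor}

We show that Theorem \ref{t:round} is false with an error of $O(1/N)$. The reason is that parity can cause a separate linear loss at each of $\log N$ scales, while a random subset detects only a bounded number of them.

\begin{prop}\label{p:log}
Let $k=3$. There is a constant $\tau$ such that, for all large $N\equiv1,3\pmod6$, some $w:\binom\Omega3\to\{0,1\}$ satisfies the hypothesis of Theorem \ref{t:round} with $\nu=1$, and every $3$-decomposition has at least $\frac1{12}N\lfloor\frac14\log_2N\rfloor$ blocks of weight $0$.
\end{prop}
\Proof
Let $s=\lfloor\frac14\log_2N\rfloor$. Cover at least half of $\Omega$ by disjoint affine planes of order $2^s$. In each plane, for $1\le j\le s$, split the lines of the $j$-th parallel class into {\em groups} of size $2^j$. Two groups share at most one vertex. Color a pair red if it lies in a group; the red graph has maximum degree at most $\sqrt N$. Let $w=1$ on the triples that lie in a group or have no red pair, and $w=0$ elsewhere.

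A vertex lies in an odd number of pairs of each of its groups, and a block of weight $1$ covers zero or two of these. So in any $3$-decomposition at least $sN/4$ red pairs lie in blocks of weight $0$, which gives the stated bound.

Now let $S$ be a random $m$-set; by increasing $\tau$ we may assume that $m$ is large. The expected number of red stars with four leaves in $S$ is at most $m^5/N^2$. So with probability $1-O(1/m)$ all red degrees in $S$ are below $\alpha m/2$. In that case, take the uniform fractional decomposition of each intersection of $S$ with a group that has at least three vertices, and decompose the remaining pairs by Lemma \ref{l:dense}. The total weight on triples with $w=0$ is at most the number of groups that meet $S$ in exactly two vertices. The expectation of this number is
$$O\Big(\sum_{j\le s}\frac N{2^j}\Big(\frac{2^jm}N\Big)^2e^{-2^jm/(2N)}\Big)=O\Big(m\sum_j\frac{2^jm}Ne^{-2^jm/(2N)}\Big)=O(m)\;.$$
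Hence the average of $\nu^*_w(S)$ is $1-O(1/m)$.
\qed

This example does not come from a fixed vector $\vv$ with $\nu_\vv=1$, since some of its subsets are much worse than the average. So the following question remains open. A positive answer would have to use more than the average fractional optima of subsets.

\begin{prob}
Is it true that $\nu_\vv(n)=\nu_\vv-O(1/n)$ for every fixed $k$ and $\vv$?
\end{prob}

\end{document}
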